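\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\Isp}{I_{\mathrm{sp}}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
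\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\id}{id}

\title{Integration in Hensel minimal fields via common blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stout and Vermeulen that identifies the Grothendieck semiring of an effective $1$-h-minimal field of equicharacteristic zero with a quotient of the graded Grothendieck semiring of its leading term sort.
The integral is defined by counting cells, and is well defined because any two cell decompositions have a common iterated blow-up.
The proof needs no iterated integrals, no reduction to unary maps and no dimension theory on $\RV$.
It also yields the integration map for non-effective theories and the isomorphism with volume forms.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{2}
\tableofcontents

\section{Introduction}

Hrushovski and Kazhdan~\cite{HK} described the definable sets of an algebraically closed valued field of equicharacteristic zero, up to definable bijection, in terms of the leading term sort $\RV$.
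Their description is a universal form of motivic integration, developed alongside the theory of Cluckers--Loeser~\cite{CL}.
Yin reworked the construction~\cite{Yin} and carried it over to power-bounded $T$-convex fields~\cite{YinT}.
Stout and Vermeulen~\cite{SV} extended it to the $1$-h-minimal fields of Cluckers--Halupczok--Rideau-Kikuchi~\cite{CHR}; see~\cite{Clu} for a recent survey.

In~\cite{HK,Yin,SV} one integrates one variable at a time and then proves a Fubini theorem for the resulting relative integrals.
The purpose of this article is to show that a direct comparison of cell decompositions suffices.

\subsection{Main results}

Let $\cT$ be a $1$-h-minimal theory of valued fields of equicharacteristic zero.
The semirings $\K_+\VF$ and $\K_+\RV[*]$, the congruence $\Isp$ and the pullback $\LL$ along $\rv$ are those of~\cite{SV}, and are recalled in Section~\ref{ssec:semirings}.
We reprove the three theorems stated in~\cite[Sec.\,1.1]{SV}.

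\begin{thm}[Theorem~\ref{thm:int}]\label{thm:A}
There is a unique morphism of semirings
\[
\int\colon \K_+\VF\to \K_+\RV[*]/\Isp
\]
with $\int[\LL R]=[R]_n$ for all $n$ and all objects $R$ of $\RV[n]$. It is surjective.
\end{thm}

The theory $\cT$ is \emph{effective} if, in every model $K$ and for every $A\subset K$, each $A$-definable element of $\RV$ is the leading term of an $A$-definable element of $K$.
The main theorem is the following.

\begin{thm}[Theorem~\ref{thm:iso}]\label{thm:B}
If $\cT$ is effective, then $\int$ is an isomorphism, and its inverse is induced by $\LL$.
\end{thm}

With volume forms no effectivity is needed, as in~\cite[Thm.\,6.4.1]{SV}.

\begin{thm}[Theorem~\ref{thm:mu}]\label{thm:C}
The map $\LL$ induces an isomorphism of graded semirings from $\K_+\mu\RV[*]/\Isp^\mu$ onto $\K_+\mu\VF[*]$.
\end{thm}

We do not treat the variants for bounded sets or for $\Gamma$-valued forms.

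\subsection{The method and earlier work}

To integrate $X$, we decompose it into cells indexed by a subset of $\RV^N$, and put the indices of the $d$-dimensional cells in degree $d$.
Theorems~\ref{thm:A} and~\ref{thm:B} then rest on three geometric statements.
\begin{enumerate}
\item Any two decompositions of $X$ have a common iterated blow-up (Proposition~\ref{prop:common}). Each blow-up is an instance of $\Isp$.
\item Some decomposition of $X$ remains one when two adjacent coordinates are swapped (Proposition~\ref{prop:swap}). Applied to graphs, this gives invariance under definable bijections.
\item Two fibres of $\rv\colon K^n\to\RV^n$ that map definably to each other are in definable bijection (Proposition~\ref{prop:boxes}). Effectivity serves only to supply the two maps.
\end{enumerate}
The first statement replaces the interpolating categories, relative congruences and iterated integrals of~\cite[Sec.\,5.4--5.5]{SV}, and its proof includes a proof of cell decomposition.
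The second replaces the factorization into relatively unary maps.
The third replaces the dimension theory on $\RV$ of~\cite[Sec.\,4]{SV}.
From Hensel minimality these two theorems need only preparation and the Jacobian property, both in one field variable, and Hensel's lemma.

Several ingredients are borrowed.
The plan of refining, swapping and passing to the graph is that of van den Dries for the o-minimal Euler characteristic~\cite[Ch.\,4]{vdD}.
Blow-ups come from~\cite[Sec.\,7]{HK}, and atoms appear in~\cite{HK,Yin}.
Centres are chosen by averaging, as in~\cite{CHR} and~\cite[Lem.\,5.4.5]{SV}.
The final computation in Proposition~\ref{prop:swap} is the one behind the bicells of~\cite{CL}, the $2$-cells of~\cite{Yin} and the bi-twisted boxes of~\cite{SV}.
The arguments for Lemma~\ref{lem:hensel} and for the determinant estimate in Lemma~\ref{lem:smooth} are taken from~\cite[Lem.\,3.1.3 and 6.1.1]{SV}.
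The contribution here is the proof of (1), by restricting a single sequence of blow-ups of the line to all balls at once, together with statement (3) and the route they open.
No result of~\cite{SV} is assumed.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the quoted facts.
\item Section~\ref{sec:cells} proves (1) and (2).
\item Section~\ref{sec:lift} proves (3) and lifts bijections from $\RV$.
\item Section~\ref{sec:int} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.
\item Section~\ref{sec:mu} adds volume forms. Nothing earlier depends on it.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We work in a sufficiently saturated model $K$ of $\cT$, with multiplicative valuation $|\cdot|$, maximal ideal $\cM$ and leading term map $\rv\colon K\to\RV=K^\times/(1+\cM)\cup\{0\}$.
Put $\RV^\times=\RV\setminus\{0\}$ and $\RV^\times_{<1}=\{\xi\in\RV^\times\mid|\xi|<1\}$.
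For a tuple $x$ we write $x_{<i}=(x_1,\dots,x_{i-1})$.

A \emph{ball} is always an open ball $B=\{x\in K\mid|x-a|<\lambda\}$ with $\lambda\neq0$, and $\rad B=\lambda$.
Two balls are nested or disjoint, and $\rv(x-b)$ is constant on any ball not containing $b$.
As the residue characteristic is zero, the average of a non-empty finite subset of a ball lies in that ball.

\emph{Definable} means $\emptyset$-definable.
Naming elements of $K\cup\RV$ preserves $1$-h-minimality, so whatever we prove without effectivity also holds over such parameters.
Suppose that for each $a$ in a definable set there are $a$-definable data with a given first-order property.
Then these data can be chosen definably in $a$, and we refer to this as \emph{compactness}.

\subsection{Hensel minimality}

We use the following results of~\cite{CHR}.

\begin{fact}[{Preparation, \cite[Cor.\,2.6.6]{CHR}}]\label{fact:prep}
For every definable $W\subset K\times\RV^m$ there is a finite definable $F\subset K$ such that the fibre $W_x\subset\RV^m$ is constant as $x$ ranges over any ball disjoint from $F$.
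\end{fact}

We say that $F$ \emph{prepares} $W$.
Preparing a graph shows that a definable map from a subset of $\RV^m$ to $K$ has finite image.

\begin{fact}[{Jacobian property, \cite[Cor.\,3.2.7]{CHR}}]\label{fact:jac}
For every definable $c\colon K\to K$ there is a finite definable $F\subset K$ with the following property.
On each ball $B$ disjoint from $F$, the function $c$ is differentiable, $\rv c'$ is a constant $\delta$, and
\begin{equation}\label{eq:jac}
\rv(c(x)-c(x'))=\delta\rv(x-x')\qquad(x,x'\in B).
\end{equation}
If $\delta\neq0$, then $c(B)$ is a ball of radius $|\delta|\rad B$.
\end{fact}

\begin{fact}[{\cite[Thm.\,2.7.2]{CHR}}]\label{fact:hensel}
The field $K$ is henselian.
\end{fact}

\subsection{Grothendieck semirings}\label{ssec:semirings}

An object of $\VF$ is a definable $X\subset K^n\times\RV^m$, for some $n$ and $m$, whose projection to $K^n$ is finite-to-one.
An object of $\RV[n]$ is a definable $R\subset(\RV^\times)^n\times\RV^m$ whose projection to $(\RV^\times)^n$ is finite-to-one.
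In both categories the isomorphisms are all definable bijections.
Under disjoint union and product, the isomorphism classes form the semiring $\K_+\VF$ and the graded semiring $\K_+\RV[*]=\bigoplus_n\K_+\RV[n]$.
We write $[R]_n$ for a class in degree $n$, and $[1]_n$ for that of the point $(1,\dots,1)$.
The congruence $\Isp$ is generated by
\[
[1]_1\equiv[1]_0+[\RV^\times_{<1}]_1 .
\]
For $R$ in $\RV[n]$ put $\LL R=\{(x,\theta)\in K^n\times\RV^m\mid(\rv(x),\theta)\in R\}$.

\section{Cells and blow-ups}\label{sec:cells}

\subsection{Definitions}

\begin{defn}[Cells]
A \emph{cell} in $K^n\times\RV^m$ is a set
\[
C=\{x\in K^n\mid \rv(x_i-c_i(x_{<i}))=r_i\text{ for }i=1,\dots,n\}\times\{\theta\},
\]
where the \emph{centres} $c_i\colon K^{i-1}\to K$ and the tuples $r\in\RV^n$, $\theta\in\RV^m$ are definable.
The coordinate $x_i$ is \emph{free} if $r_i\neq0$, and $\dim C$ is the number of free coordinates.

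A \emph{decomposition} of a definable $X\subset K^n\times\RV^m$ is a partition of $X$ into a definable family $(C_\eta)_{\eta\in R}$, with $R\subset\RV^N$, such that each $C_\eta$ is a cell over $\eta$.
\end{defn}

Cells are the twisted boxes of~\cite{SV}.
Once $x_{<i}$ is fixed, $x_i$ ranges over a ball of radius $|r_i|$ or over a point.
Hence the $|r_i|$ and $\dim C$ depend only on the set $C$.
In a decomposition, compactness makes $c$, $r$ and $\theta$ definable in $\eta$.
Two indexings of the same partition differ by a definable bijection, and we identify them.

\begin{defn}[Blow-ups]
The \emph{blow-up} of a ball $B$ at $b\in B$ is its partition into the sets $b+\rv^{-1}(\xi)$, for $\xi\in\RV$ with $|\xi|<\rad B$.

More generally, let $x_i$ be free in a cell $C$, and let $b\colon K^{i-1}\to K$ be definable with $\rv(b(x_{<i})-c_i(x_{<i}))=r_i$ on $C$.
The \emph{blow-up of $C$ along $b$} is its decomposition into the cells
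\[
C^\xi=\{x\in C\mid\rv(x_i-b(x_{<i}))=\xi\},\qquad \xi\in\RV,\ |\xi|<|r_i|.
\]
Thus $C^\xi$ arises from $C$ on replacing $(c_i,r_i)$ by $(b,\xi)$.

A \emph{blow-up} of a decomposition $(C_\eta)_\eta$ is obtained by blowing up the $C_\eta$ with $\eta$ in some definable, possibly empty, set, definably in $\eta$.
We write $\cD\preceq\cE$ if $\cE$ is reached from $\cD$ by finitely many blow-ups.
\end{defn}

\subsection{Dimension one}

\begin{lem}\label{lem:line}
Let $F\subset K$ be finite and definable.
There is a decomposition $\cP$ of $K$, none of whose balls meets $F$, with the following property.
Let $B$ be a point or a ball prepared by $F$.
Then $B$ is a union of members of $\cP$, and this partition of $B$ is reached from $\{B\}$ by $\#F+1$ rounds of blow-ups, definably in $B$.
\end{lem}

\begin{proof}
We construct partitions $\cP_j$ of $K$, some of whose members $P$ carry a marked point $b_P\in P$.
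Let $\cP_0=\{K\}$ and $b_K=0$.
To obtain $\cP_{j+1}$, split each marked $P\in\cP_j$ into the fibres of $\rv(x-b_P)$.
Then mark each ball $P\in\cP_{j+1}$ that meets $F$ with the average of $P\cap F$.
For $j\geq1$ the partition $\cP_j$ is a decomposition.

When a marked ball $P$ is split, no new ball contains all of $P\cap F$, since it would then contain the average $b_P$.
So the largest number of points of $F$ in a ball drops at each step until it is zero, and no ball of $\cP=\cP_{\#F+1}$ meets $F$.
In particular every member of $\cP$ lies in $B$ or is disjoint from it.

Now intersect the whole sequence with $B$.
A non-empty set $Q=P\cap B$ with $P\in\cP_j$ is a point or a ball.
If $Q$ is a ball containing $b_P$, the next step blows it up at $b_P$.
Otherwise the next step leaves $Q$ unchanged, because $P$ is unmarked or $\rv(x-b_P)$ is constant on $Q$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
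A definable ball is a cell or contains a definable point.
\end{cor}

\begin{proof}
Apply the lemma to a set $F$ preparing the ball.
Either the ball is a member of $\cP$, or it is blown up at a definable point.
\end{proof}

\subsection{Common blow-ups}

We induct on $n$ using the fibres $X_a\subset K^{n-1}\times\RV^m$ of $X$ over the first coordinate.
Suppose that $\cE_a=(C_{a,\eta})_{\eta\in R_a}$ is a decomposition of $X_a$ over $a$, definably in $a\in K$.
Let $F$ prepare the set of tuples $(a,\eta,r(a,\eta),\theta(a,\eta))$ with $\eta\in R_a$, and let $\cP$ be given by Lemma~\ref{lem:line}.
Then $R_a$, $r$ and $\theta$ do not depend on $a$ within a member $P$ of $\cP$.
So the sets
\[
\{(a,x)\mid a\in P,\ x\in C_{a,\eta}\}
\]
are the cells of a decomposition of $X$, which we denote by $\cP*\cE$.

\begin{prop}\label{prop:common}
Let $X\subset K^n\times\RV^m$ be definable, and let $\cD_1,\dots,\cD_k$ be decompositions of $X$, with $k\geq0$.
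Then $X$ has a decomposition $\cD$ with $\cD_j\preceq\cD$ for all $j$.
\end{prop}

The case $k=0$ is the existence of decompositions.

\begin{proof}
For $n=0$ the only decomposition is the one into points. Let $n>0$.
The non-empty fibres over $a$ of the cells of $\cD_j$ form a decomposition $\cD_{j,a}$ of $X_a$, for which we keep the indices of $\cD_j$.
By induction and compactness there are a decomposition $\cE_a$ of $X_a$ and chains of blow-ups from each $\cD_{j,a}$ to $\cE_a$, all definable in $a$.

Choose $F$ to prepare all $\RV$-data of these chains.
These are the tuples $(a,\eta,r,\theta)$ of each decomposition that occurs, the set of $(a,\eta)$ blown up in a given coordinate at a given step, and the bijections from the last index set of each chain to that of $\cE_a$.
Let $\cP$ be given by Lemma~\ref{lem:line}.
As these data are constant on each member of $\cP$, the operation $\cP*{}$ turns each step of a chain into a blow-up.
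Hence $\cP*\cD_j\preceq\cP*\cE$.

It remains to see that $\cD_j\preceq\cP*\cD_j$.
The projection $B$ of a cell $C_\eta\in\cD_j$ to the first coordinate is the set of $a$ for which $\eta$ is an index of $\cD_{j,a}$, so $F$ prepares it.
The cells of $\cP*\cD_j$ inside $C_\eta$ are the preimages of the members of $\cP$ inside $B$.
By Lemma~\ref{lem:line} they are reached from $C_\eta$ by blow-ups in the first coordinate, definably in $\eta$.
So $\cD=\cP*\cE$ works.
\end{proof}

\subsection{Swapping coordinates}

\begin{prop}\label{prop:swap}
Let $X\subset K^n\times\RV^m$ be definable, and let $\tau$ swap $x_i$ and $x_{i+1}$.
Then $X$ has a decomposition $\cD$ such that $\tau\cD$ is a decomposition of $\tau X$, and $\dim\tau C=\dim C$ for all $C\in\cD$.
\end{prop}

\begin{proof}
If $i>1$, take such decompositions $\cE_a$ of the fibres $X_a$ by induction on $i$, definably in $a$.
Let $F$ prepare the data of both $\cE_a$ and $\tau\cE_a$.
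Then $\cP*\cE$ works, since $\tau(\cP*\cE)=\cP*\tau\cE$.

Let $i=1$.
By compactness we may, as often as we like, decompose $X$ and replace it by one cell, naming its index.
The later coordinates keep their centres under $\tau$ and play no role.
So we may assume
\[
X=\{(x,y)\in K^2\mid x\in B,\ \rv(y-c(x))=s\},\qquad B=c_1+\rv^{-1}(r).
\]
Decomposing $B$ by Fact~\ref{fact:jac} and Lemma~\ref{lem:line}, we may assume that~\eqref{eq:jac} holds on $B$ with $\delta$ definable, and that $c(B)$ is a ball of radius $|\delta r|$ if $\delta r\neq0$.

We may also assume that this ball is a cell.
If it is not, it contains a definable point $c(z)$ with $z\in B$, by Corollary~\ref{cor:dichotomy}.
Then $z$ is definable, as $c$ is injective on $B$, and we blow up $B$ at $z$.
By~\eqref{eq:jac}, $c$ maps each piece $z+\rv^{-1}(\xi)$ onto the cell $c(z)+\rv^{-1}(\delta\xi)$.

Suppose that $|s|<|\delta r|$.
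If $(x,y)\in X$, then $y\in c(B)$.
For $y=c(z)$ with $z,x\in B$, equation~\eqref{eq:jac} gives $\rv(y-c(x))=-\delta\rv(x-z)$.
The condition $\rv(x-z)=-s/\delta$ itself forces $x\in B$, because $|s/\delta|<|r|$.
Hence
\[
\tau X=\{(y,x)\mid y\in c(B),\ \rv(x-(c|_B)^{-1}(y))=-s/\delta\},
\]
which is a cell of the same dimension as $X$.

Suppose that $|s|\geq|\delta r|$.
By~\eqref{eq:jac} the set $B'=c(x)+\rv^{-1}(s)$ does not depend on $x\in B$, so $X=B\times B'$.
Either $B'$ is a cell, or it is a ball with a definable point, at which we blow it up.
In both cases $X$ is decomposed into products of two cells, and these remain cells of the same dimension under $\tau$.
\end{proof}

\begin{remark}\label{rem:vol}
For use in Section~\ref{sec:mu}, let $\vol C$ be the product of the non-zero $|r_j|$.
The proof produces cells of two kinds.
In the first, $C$ and $\tau C$ have the same set of free coordinates and $\vol\tau C=\vol C$.
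In the second, which is the case $0=|s|<|\delta r|$, the coordinate $x_i$ is free and $x_{i+1}=c(x_1,\dots,x_i)$ on $C$.
Then $x_{i+1}$ becomes free in place of $x_i$, and $\vol\tau C=|\partial c/\partial x_i|\vol C$.
\end{remark}

\section{Lifting bijections}\label{sec:lift}

\subsection{Boxes and atoms}

A \emph{box} is a set $B=\rv^{-1}(\xi)=B_1\times\dots\times B_n$ with $\xi\in(\RV^\times)^n$ definable.
For $J\subset\{1,\dots,n\}$ put $B_J=\prod_{j\in J}B_j$.
A box is an \emph{atom} if no non-empty proper subset of it is definable with parameters from $\RV$.
For example, the one-point box $B_\emptyset$ is an atom.
This subsection does not assume effectivity.

\begin{lem}\label{lem:atoms}
Let $g\colon B\to B'$ be a definable map between atoms $B\subset K^k$ and $B'\subset K^l$.
Then $l\leq k$, and $g$ is bijective if $l=k$.
\end{lem}

\begin{proof}
The map $g$ is onto because $B'$ is an atom.
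Since $B$ is an atom, every decomposition of the graph of $g$ has a single member, whatever the order of the coordinates.
So the graph is a cell in every order, and by Proposition~\ref{prop:swap} its dimension is always the same.
With the coordinates of $B$ first, this dimension is $k$.
With the coordinates of $B'$ first, those $l$ coordinates are free, so exactly $k-l$ of the others are.
Thus $l\leq k$, and $g$ is injective if $l=k$.
\end{proof}

\begin{lem}\label{lem:split}
For every box $B\subset K^n$ there are $J$ and a definable map $\sigma\colon B_J\to B$ such that $B_J$ is an atom.
Consequently there is a definable bijection
\[
\Phi\colon B\to B_J\times(1+\cM)^{n-\#J},\qquad x\mapsto\bigl(x_J,(x_i/\sigma_i(x_J))_{i\notin J}\bigr).
\]
\end{lem}

\begin{proof}
Take $J$ minimal such that a definable map $B_J\to B$ exists.
Suppose that $B_J$ is not an atom.
Then there are $H\subset J$ and $i\in J\setminus H$ such that $B_H$ is an atom, while $B_H\times B_i$ has a non-empty proper $\RV$-definable subset $Z$.
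The sets $\{x\mid Z_x=\emptyset\}$ and $\{x\mid Z_x=B_i\}$ are proper $\RV$-definable subsets of $B_H$, and hence empty.

For $x\in B_H$, Fact~\ref{fact:prep} gives a finite $x$-definable set $F_x$ preparing $Z_x$.
It meets $B_i$, as $Z_x$ is a non-empty proper subset of $B_i$.
The average of $F_x\cap B_i$ is an $x$-definable point of $B_i$.
Compactness gives a definable map $B_H\to B_i$, and so a definable map $B_{J\setminus\{i\}}\to B$.
This contradicts minimality.
\end{proof}

\begin{prop}\label{prop:boxes}
Let $B,B'\subset K^n$ be boxes admitting definable maps $B\to B'$ and $B'\to B$.
Then there is a definable bijection $B\to B'$.
\end{prop}

\begin{proof}
Take $J,\Phi$ for $B$ and $J',\Phi'$ for $B'$ as in Lemma~\ref{lem:split}.
Composition gives a definable map $g\colon B_J\to B\to B'\to B'_{J'}$, and likewise one in the other direction.
By Lemma~\ref{lem:atoms}, $\#J=\#J'$ and $g$ is bijective.
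Take $\Phi'^{-1}\circ(g\times\id)\circ\Phi$.
\end{proof}

\subsection{Effective theories}

\begin{lem}\label{lem:hensel}
Let $\cT$ be effective, let $A\subset K$ be finite, and let $\zeta\in\RV^\times$ be algebraic over $A$.
Then $\rv^{-1}(\zeta)$ contains an $A\zeta$-definable point.
\end{lem}

\begin{proof}
Let $\zeta=\zeta_1,\dots,\zeta_k$ be the distinct conjugates of $\zeta$ over $A$.
They have a common valuation $\lambda$, since the value group is linearly ordered.
Choose $a_j\in\rv^{-1}(\zeta_j)$ and write $\prod_j(T-a_j)=T^k+\sum_{i=1}^kb_iT^{k-i}$.
We have $|b_i|\leq\lambda^i$, and the ball of radius $\lambda^i$ around $b_i$ depends neither on the choice nor on the order of the $a_j$.
This ball is therefore $A$-definable.
It contains $0$ or is a fibre of $\rv$, so by effectivity it contains an $A$-definable point $b_i'$.

Put $Q=T^k+\sum_ib_i'T^{k-i}$.
The polynomial $a_1^{-k}Q(a_1T)$ is integral, and the roots of its reduction are the $k$ distinct residues of the $a_j/a_1$.
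By Fact~\ref{fact:hensel}, $Q$ has exactly one root in $\rv^{-1}(\zeta)$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\cT$ be effective.
Every definable bijection $h\colon R\to S$ between objects of $\RV[n]$ lifts to a definable bijection $\LL R\to\LL S$.
\end{prop}

\begin{proof}
Let $\alpha\in R$, and let $\xi$ and $\zeta$ be the first $n$ coordinates of $\alpha$ and $h(\alpha)$.
If $x\in\rv^{-1}(\xi)$, then $\alpha$, and hence $\zeta$, is algebraic over $x$.
By Lemma~\ref{lem:hensel}, $\rv^{-1}(\zeta)$ has an $x\alpha$-definable point.
Compactness gives an $\alpha$-definable map $\rv^{-1}(\xi)\to\rv^{-1}(\zeta)$.
As $\alpha$ and $h(\alpha)$ are interdefinable, symmetry gives an $\alpha$-definable map back.
Apply Proposition~\ref{prop:boxes} over $\alpha$, and use compactness in $\alpha$.
\end{proof}

\section{The integration map}\label{sec:int}

\subsection{The class of a decomposition}

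For a cell $C$, let $r^*$ be the tuple $r$ with its zeros omitted.
The \emph{chart}
\[
\varphi\colon C\to\rv^{-1}(r^*),\qquad x\mapsto(x_i-c_i(x_{<i}))_{x_i\text{ free}},
\]
is a bijection.
Given a decomposition $\cD=(C_\eta)_\eta$ of an object $X$ of $\VF$, put
\[
R_d=\{(r^*(\eta),\eta)\mid\dim C_\eta=d\}.
\]

\begin{lem}\label{lem:charts}
Each $R_d$ is an object of $\RV[d]$, and $[X]=\sum_d[\LL R_d]$.
\end{lem}

\begin{proof}
Fix $u\in(K^\times)^d$.
On the set of $\eta$ with $r^*(\eta)=\rv(u)$, the map $\eta\mapsto\varphi_\eta^{-1}(u)\in X$ is $u$-definable, and it is injective because the cells are disjoint.
Its field coordinates take finitely many values by Fact~\ref{fact:prep}, and $X\to K^n$ is finite-to-one.
So this set of $\eta$ is finite, which is the first claim.
The charts combine to a definable bijection $X\to\bigsqcup_d\LL R_d$.
\end{proof}

Define $[\cD]=\sum_d[R_d]_d\in\K_+\RV[*]$.
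This depends only on the partition $\cD$.

\begin{lem}\label{lem:blowup}
If $\cE$ is a blow-up of $\cD$, then $[\cD]\equiv[\cE]$ modulo $\Isp$.
\end{lem}

\begin{proof}
Let $U$ index the $d$-dimensional cells that are blown up in the coordinate $x_i$.
Then $U$ also indexes the $(d-1)$-dimensional cells $C_\eta^0$ of $\cE$.
By Lemma~\ref{lem:charts} we may therefore view it as an object of $\RV[d-1]$.
The cells $C_\eta^\xi$ with $\xi\neq0$ are indexed by $U\times\RV^\times_{<1}$, through $(\eta,\xi/r_i(\eta))$.
So the summand $[U]_{d-1}[1]_1$ of $[\cD]$ is replaced by $[U]_{d-1}([1]_0+[\RV^\times_{<1}]_1)$.
\end{proof}

By Proposition~\ref{prop:common} and Lemma~\ref{lem:blowup}, the class of $[\cD]$ modulo $\Isp$ depends only on $X$.
We denote it by $I(X)$.

\begin{remark}
A union over $\RV$ of objects of $\RV[d]$ need not be an object of $\RV[d]$, so care is needed when congruences modulo $\Isp$ are summed over $\RV$.
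Here only partitions are glued in families, and Lemma~\ref{lem:charts} supplies the finiteness afterwards.
\end{remark}

\subsection{Main results}

\begin{thm}\label{thm:int}
The rule $\int[X]=I(X)$ defines a surjective morphism of semirings $\K_+\VF\to\K_+\RV[*]/\Isp$.
It is the only morphism with $\int[\LL R]=[R]_n$ for all $n$ and all $R$ in $\RV[n]$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:swap}, $I$ is invariant under adjacent transpositions of the field coordinates, and hence under all their permutations.

Let $X\to Y$ be a definable bijection between objects of $\VF$.
Its graph $G$ is an object of $\VF$.
Decompose $G$ with the coordinates of $X$ first.
Since $G\to X$ is injective, no coordinate of $Y$ is free in any cell.
So the cells project to a decomposition of $X$ with the same indices and dimensions, and $I(G)=I(X)$.
With the coordinates of $Y$ first we get $I(G)=I(Y)$.
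Thus $\int$ is well defined.

Disjoint unions and products of decompositions are decompositions, and dimensions add in products.
So $\int$ is a morphism of semirings.
The fibres of $\LL R\to R$ form a decomposition into $n$-dimensional cells, whence $\int[\LL R]=[R]_n$.
This gives surjectivity, and uniqueness follows from Lemma~\ref{lem:charts}.
\end{proof}

\begin{thm}\label{thm:iso}
If $\cT$ is effective, then $\int\colon\K_+\VF\to\K_+\RV[*]/\Isp$ is an isomorphism with inverse induced by $\LL$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lift}, $\LL$ induces a morphism $\K_+\RV[*]\to\K_+\VF$.
It sends the two sides of the relation generating $\Isp$ to $[1+\cM]$ and $[\cM]$.
These classes are equal, so the morphism factors through the quotient.
Lemma~\ref{lem:charts} says that $\LL\circ\int$ is the identity, and Theorem~\ref{thm:int} says that $\int\circ\LL$ is the identity.
\end{proof}

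Cells in $K^n$ have dimension at most $n$.
So the isomorphism matches the classes of objects with $n$ field coordinates with the image of $\bigoplus_{d\leq n}\K_+\RV[d]$, as in~\cite[Thm.\,5.6.1]{SV}.

\section{Measures}\label{sec:mu}

\subsection{Volume forms}

In this section $\cT$ need not be effective.
We quote two more results of~\cite{CHR}.

\begin{fact}[{\cite[Thm.\,5.1.5 and Prop.\,5.3.4]{CHR}}]
Definable sets in the field sort have a dimension that is preserved by definable finite-to-one surjections, and the dimension of a finite union is the maximum of the dimensions.
A definable subset of $K^n$ has dimension $n$ exactly when it has non-empty interior.
A definable function $K^n\to K$ is $C^1$ outside a definable set of dimension less than $n$.
\end{fact}

Call an object $X\subset K^n\times\RV^m$ of $\VF$ \emph{null} if its projection to $K^n$ has dimension less than $n$.
By Lemma~\ref{lem:charts} this means that a decomposition of $X$ has no $n$-dimensional cell.
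In particular, whether a property holds \emph{almost everywhere}, that is, outside a null set, can be checked cell by cell.
Jacobians are taken with the $\RV$-coordinates fixed.
For definable bijections they exist, and obey the chain rule, almost everywhere.

The following categories are those of~\cite[Sec.\,6.2]{SV}.
An object of $\mu\VF[n]$ is an object $X\subset K^n\times\RV^m$ of $\VF$ with a definable $\omega\colon X\to\RV^\times$.
A morphism $(X,\omega)\to(Y,\rho)$ is a definable bijection $f$ between complements of null sets with $\omega=(\rho\circ f)\rv\Jac f$ almost everywhere.

An object of $\mu\RV[n]$ is an object $R$ of $\RV[n]$ with a definable $\omega\colon R\to\RV^\times$.
A morphism $(R,\omega)\to(S,\rho)$ is a definable bijection $h$ with the following property.
For each $\alpha\in R$, the boxes $B$ above $\alpha$ and $B'$ above $h(\alpha)$ admit an $\alpha$-definable $C^1$ bijection $t\colon B\to B'$ such that
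\[
\rv\Jac t=\omega(\alpha)/\rho(h(\alpha)),\qquad|\Jac t|=\vol B'/\vol B
\]
everywhere on $B$.
By compactness these maps $t$ combine to a definable lift of $h$.

The associated graded semirings are $\K_+\mu\VF[*]$ and $\K_+\mu\RV[*]$.
The congruence $\Isp^\mu$ is generated by $[1]_1\equiv[\RV^\times_{<1}]_1$, both with the form $1$.

Our charts are differentiable only almost everywhere.
The next lemma shows that this does no harm.

\begin{lem}\label{lem:smooth}
Let $t\colon B\to B'$ be a definable bijection between boxes in $K^n$.
Let $u\colon B\to K^\times$ be definable, with $\rv u$ constant, $|u|=\vol B'/\vol B$, and $\Jac t=u$ almost everywhere.
Then there is a definable $C^1$ bijection $t'\colon B\to B'$ with $\rv\Jac t'=\rv u$ everywhere.
\end{lem}

\begin{proof}
A definable null subset of an atom is empty, so definable functions on atoms are $C^1$.
If $B$ is an atom, take $t'=t$.
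Otherwise take $\sigma$, $\Phi$, $\Phi'$ and $g\colon B_J\to B'_{J'}$ as in Lemma~\ref{lem:split} and Proposition~\ref{prop:boxes}, and note that $\#J<n$.

Apply Fact~\ref{fact:jac} to $g_j$ as a function of $x_i$.
As the other coordinates vary, the exceptional points in $B_J$ form a definable null set, so there are none.
Thus Fact~\ref{fact:jac} applies on all of $B_i$, and gives $|\partial g_j/\partial x_i|\leq\rad B'_j/\rad B_i$.
Hence $|\Jac g|\leq\vol B'_{J'}/\vol B_J$.
The same bound for $g^{-1}$ shows that equality holds.

It follows that $\Phi'^{-1}\circ(g\times\id)\circ\Phi$ is $C^1$, and that its Jacobian is a function $v(x_J)$ with $|v|=\vol B'/\vol B$.
So $e=(u\circ\sigma)/v$ satisfies $|e|=1$.
Modify $g\times\id$ by sending the last coordinate $y\in1+\cM$ to $1+e(x_J)(y-1)$.
The resulting $C^1$ bijection $B\to B'$ has Jacobian $u(\sigma(x_J))$.
\end{proof}

\subsection{Weighted decompositions}

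Let $\cD$ be a decomposition of an object of $\VF$ with no cell of dimension greater than $n$.
A \emph{weight} is a definable map $w$ from the $n$-dimensional cells to $\RV^\times$.
Then $(R_n,w)$ is an object of $\mu\RV[n]$, and we write $[\cD,w]$ for its class modulo $\Isp^\mu$.

Let $C$ be an $n$-dimensional cell.
Its chart is the projection to the free coordinates, which is injective, followed by a unitriangular map.
The latter has Jacobian $1$ almost everywhere.

\begin{lem}\label{lem:weights}
The class $[\cD,w]$ does not depend on the centres.
It is unchanged by a blow-up in which each new $n$-dimensional cell inherits the weight of the cell containing it.
\end{lem}

\begin{proof}
Two choices of centres for a cell give boxes of the same volume, and the transition between the charts has Jacobian $1$ almost everywhere.
Apply Lemma~\ref{lem:smooth} with $u=1$.

Now consider the $n$-dimensional cells $C_\eta$ with a given set of free coordinates that are blown up in $x_i$, say along $b_\eta$.
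Let $U$ be the object of $\RV[n-1]$ attached to the cells $C_\eta^0$, and let $B^0$ be the box of $C_\eta^0$.
Through the chart, $b_\eta-c_{\eta,i}$ is a function $v\colon B^0\to\rv^{-1}(r_i)$.

Move the coordinate $x_i$ to the last place, a permutation of sign $\varepsilon$, and divide it by $v$.
This maps the box of $C_\eta$ onto $B^0\times(1+\cM)$, and for $\xi\neq0$ it maps the box of $C_\eta^\xi$ onto $B^0\times\rv^{-1}(\xi/r_i)$.
In both cases the Jacobian is $\varepsilon/v$ almost everywhere.
By Lemma~\ref{lem:smooth}, these cells contribute $[U,\varepsilon r_iw]\,[1]_1$ before the blow-up and $[U,\varepsilon r_iw]\,[\RV^\times_{<1}]_1$ after it.
\end{proof}

For $(X,\omega)$ in $\mu\VF[n]$, let $\cD$ be a decomposition of the graph of $\omega$, and put $I(X,\omega)=[\cD,\omega]$.
By Proposition~\ref{prop:common} and Lemma~\ref{lem:weights}, this does not depend on $\cD$.
It is additive and vanishes on null sets.

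\begin{lem}\label{lem:change}
If $f\colon(X,\omega)\to(Y,\rho)$ is a morphism in $\mu\VF[n]$, then $I(X,\omega)=I(Y,\rho)$.
\end{lem}

\begin{proof}
We may assume that $f$ is a bijection $X\to Y$.
Regard the $2n$ field coordinates $z=(x,y)$ of its graph as functions on $X$.
For each $n$-tuple $J$ of them put $\Delta_J=\det(\partial z_J/\partial x)$, with value $0$ where this is undefined.
Let $G$ be the graph of $f$ with $\omega$, $\rho\circ f$ and all $\rv\Delta_J$ appended as $\RV$-coordinates.
These functions are then constant on every cell in $G$.

Fix an order of the $2n$ coordinates and a decomposition $\cD$ of $G$.
Each cell injects into $K^n$ through $x$, so has dimension at most $n$.
If $C$ has dimension $n$ and free coordinates $J$, then $z_J$ is injective on $C$, so $\rv\Delta_J\neq0$ there by the chain rule.
Put $w(C)=\omega/\rv\Delta_J$.
The $n$-dimensional pieces of a blow-up of $C$ have the same free coordinates.
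So by Proposition~\ref{prop:common} and Lemma~\ref{lem:weights}, $[\cD,w]$ depends only on the order.

Let $\tau$ be an adjacent transposition, and take $\cD$ as in Proposition~\ref{prop:swap}.
Let $J$ and $J'$ be the free coordinates of $n$-dimensional cells $C$ and $\tau C$.
The transition from the chart of $C$ to that of $\tau C$ has Jacobian $u=\Delta_{J'}/\Delta_J$ almost everywhere, and $w(C)=w(\tau C)\rv u$.
In the two cases of Remark~\ref{rem:vol}, $u$ is almost everywhere $\pm1$ or $\partial c/\partial x_i$, so $|u|=\vol\tau C/\vol C$.
Lemma~\ref{lem:smooth} now gives $[\cD,w]=[\tau\cD,w]$.

Thus the class does not depend on the order either.
In the order $(x,y)$ the free coordinates are $x$ and the weight is $\omega$, so the class is $I(X,\omega)$.
In the order $(y,x)$ the free coordinates are $y$ and the weight is $\omega/\rv\Jac f=\rho\circ f$, so the class is $I(Y,\rho)$.
\end{proof}

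\subsection{The isomorphism with measures}

\begin{thm}\label{thm:mu}
The rule $\int[X,\omega]=I(X,\omega)$ defines an isomorphism of graded semirings
\[
\int\colon\K_+\mu\VF[*]\to\K_+\mu\RV[*]/\Isp^\mu,
\]
whose inverse is induced by $\LL(R,\omega)=(\LL R,\omega\circ\rv)$.
\end{thm}

\begin{proof}
Morphisms of $\mu\RV[n]$ lift by definition, so $\LL$ induces a morphism of graded semirings.
It respects $\Isp^\mu$, because $x\mapsto x-1$ identifies $1+\cM$ with $\cM\setminus\{0\}$ up to a point.
By Lemma~\ref{lem:change}, $\int$ is well defined.
Decomposing $\LL R$ into its boxes shows that $\int\circ\LL$ is the identity.
In a decomposition of $(X,\omega)$, the cells of dimension less than $n$ form a null set, and the charts of the others have Jacobian $1$ almost everywhere.
Hence $\LL\circ\int$ is the identity as well.
\end{proof}

\end{document}
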